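\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\br}[1]{\left( #1 \right)}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem*{notation}{Notation}

\title[Square Functions on Manifolds with Ends]{Square Functions on Manifolds with Ends: A Proof Without a Parametrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cM$ be a connected sum of at least two manifolds $\R^{n_i}\times\cM_i$, with $\cM_i$ compact and $n_{min}=\min_i n_i\geq 3$. Bailey and Sikora proved that the vertical square function
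$$
Sf=\br{\int_0^\infty\abs{t\nabla(I+t^2\Delta)^{-M}f}^2\frac{dt}{t}}^{\frac12}
$$
is of weak type $(1,1)$, is bounded on $L^p$ for $1<p<n_{min}$, satisfies a reverse inequality for $n_{min}'<p<n_{min}$, and is unbounded for $p\geq n_{min}$ if $2M<n_{min}$. We give a short proof that estimates no kernel on $\cM$. It rests on two energy identities and one explicit test function, and it does not need the condition $2M<n_{min}$. The weak-type bound is obtained on every complete Riemannian manifold, for the vertical and horizontal square functions at once.
\end{abstract}

\maketitle

\section{Introduction}

The usual route to a square function estimate passes through kernel bounds and Calder\'on--Zygmund theory, and so through the doubling condition $\mu(B(x,2r))\leq C\mu(B(x,r))$. The simplest manifolds on which this condition fails are obtained by joining ends whose volumes grow at different rates.

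\begin{deff}
Let $\cM_1,\dots,\cM_l$ be closed connected Riemannian manifolds, and let $n_i\geq1$ satisfy $n_i+\dim\cM_i=N$. A \emph{manifold with ends}
$$
\cM=(\R^{n_1}\times\cM_1)\#\cdots\#(\R^{n_l}\times\cM_l)
$$
is a complete connected Riemannian manifold that is the disjoint union of a compact set $K$ and open sets $E_1,\dots,E_l$, where $E_i$ is isometric to the complement of a compact subset of $\R^{n_i}\times\cM_i$. We write $n_{min}:=\min_i n_i$.
\end{deff}

The heat kernel of these manifolds was estimated by Grigor'yan and Saloff-Coste \cite{GS}. Their Riesz transform was treated by Hassell and Sikora \cite{HS}, following Carron, Coulhon and Hassell \cite{CCH}. Let $\Delta\geq0$ be the Laplace--Beltrami operator and $M\in\N^*=\{1,2,\dots\}$. Our subject is the vertical square function
$$
Sf(x)=S_Mf(x):=\br{\int_0^\infty\abs{t\nabla(I+t^2\Delta)^{-M}f(x)}^2\frac{dt}{t}}^{\frac12}.
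$$
The following is known about functions of this kind on an arbitrary complete manifold.

\begin{enumerate}
\item[$\bullet$] The heat and Poisson versions are bounded on $L^p$ for $1<p\leq2$, by Coulhon, Duong and Li \cite{CDL}.
\item[$\bullet$] The Poisson version is of weak type $(1,1)$, by recent work of Li, Li and Li \cite{LLL}.
\item[$\bullet$] For $1<p<\infty$, an $L^p$ bound for the Riesz transform implies one for $S$, by Cometx and Ouhabaz \cite{CO}.
\end{enumerate}

The purpose of this article is to give a simple proof of the main theorem of Bailey and Sikora \cite[Thm.~1.1]{BS}, in the following form.

\begin{thm}\label{thm:Main}
Let $\cM$ be a manifold with ends and let $M\in\N^*$.
\begin{enumerate}
\item[(i)] $S$ is of weak type $(1,1)$ and is bounded on $L^p(\cM)$ for $1<p<n_{min}$.
\item[(ii)] If $l\geq2$ and $n_{min}\geq3$, then $S$ is unbounded on $L^p(\cM)$ for every $p\geq n_{min}$.
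\item[(iii)] If $n_{min}'<p<n_{min}$, then $\norm{f}_p\leq C\norm{Sf}_p$ for all $f\in L^p(\cM)$.
\end{enumerate}
\end{thm}

In \cite{BS}, part (ii) is proved under the condition $2M<n_{min}$, which implies $n_{min}\geq3$. The hypothesis $l\geq2$ is implicit there, and the example $\cM=\R^N$ shows that it is needed.

The proof in \cite{BS} splits $S$ into low and high energies. At low energy it differentiates the four-term resolvent parametrix of \cite{HS} in the spectral parameter and estimates each resulting kernel. At high energy it uses finite propagation speed, pseudodifferential operators, Calder\'on--Zygmund theory and the Hodge Laplacian. The $L^p$ bounds can also be deduced from \cite{HS} and \cite{CO}, but that route depends on the same parametrix, as does the later work \cite{SS}. We use none of these tools. Each range of $p$ is instead handled by one integration by parts.

For $1\leq p\leq2$ (Section \ref{sec:Small}), we differentiate a convex functional of $(I+t\Delta)^{-(M-1)}f$. This bounds the $L^2$ norm of $Sf$ on the set where the ergodic maximal function is small. The scheme of combining a convex functional with the maximal ergodic theorem is that of \cite{LLL}, where it is traced back to P.-A.~Meyer. The energy identity of \cite{LLL} comes from the harmonicity of the Poisson extension. What we add is a substitute for resolvents, identity \eqref{eq:Identity}, which couples two consecutive powers. Testing a resolvent equation against a monotone function of the solution is a classical device \cite{BrS}.

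For $2<p<n_{min}$ (Section \ref{sec:Large}), we cut off the heat flow and apply Duhamel's formula on model spaces. Comparing with models through separated cut-offs is an idea used by Carron \cite{Ca} for the Riesz transform. He builds a parametrix for the Poisson semigroup and controls its error through a Sobolev inequality of dimension greater than three. Here the error is needed only in $L^2$, and the energy identity with an explicit superharmonic weight controls it.

For $p\geq n_{min}$ (Section \ref{sec:Unbounded}), we test the resolvent equation against an explicit function that is positive on one end and negative on another. It takes the place of the bounded harmonic function that produces the obstruction in \cite{CCH,HS,BS}.

Identity \eqref{eq:Identity} has a second nonnegative term, and this term is the integrand of the horizontal square function
$$
sf(x):=\br{\int_0^\infty\abs{t^2\Delta(I+t^2\Delta)^{-M}f(x)}^2\frac{dt}{t}}^{\frac12}.
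$$
We therefore also recover \cite[Thm.~1.2]{BS}.

\begin{thm}\label{thm:Main2}
Let $\cM$ be a manifold with ends and let $M>1$. Then $s$ is of weak type $(1,1)$, and $\norm{sf}_p\simeq\norm{f}_p$ for all $f\in L^p(\cM)$, $1<p<\infty$.
\end{thm}

\section{Preliminaries}\label{sec:Prelim}

Multiplying the metric by a constant changes neither $S$ nor $s$. After enlarging $K$ and rescaling, we may thus assume that
$$
E_i=\{(z,y)\in\R^{n_i}\times\cM_i:\abs{z}>1\}
$$
and that the product structure extends slightly across $\abs{z}=1$. Define
$$
r:=\abs{z},\quad \rho:=r^{2-n_i}\quad\text{on }E_i,\qquad\qquad r:=\rho:=1\quad\text{on }K.
$$
The function $\rho$ is harmonic on each $E_i$. For $a>1$, the set $\{r\leq a\}$ is compact and connected, with smooth boundary.

Fix smooth functions $\phi_0,\dots,\phi_l:\cM\to[0,1]$ as follows. The function $\phi_0$ equals $1$ on $\{r\leq5\}$ and $0$ on $\{r\geq6\}$. For $i\geq1$, the function $\phi_i$ equals $1$ on $E_i\cap\{r\geq3\}$ and $0$ outside $E_i\cap\{r>2\}$.

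\begin{notation}
We write $a\lesssim b$ if $a\leq Cb$ with $C$ depending only on the manifold, $M$ and $p$, and $a\simeq b$ if $a\lesssim b\lesssim a$. Integrals with no displayed measure are taken against the Riemannian measure $\mu$. Functions are real-valued; the complex case follows by separating real and imaginary parts.
\end{notation}

Apart from textbook facts, the proof uses only the classical estimates \eqref{eq:Hopf}, \eqref{eq:Stein} and \eqref{eq:Gauss} below.

\subsection{The Heat Semigroup}

On a complete Riemannian manifold, $e^{-t\Delta}$ is positive, symmetric and contractive on every $L^p$. The Hopf--Dunford--Schwartz maximal ergodic theorem \cite[Sec.~VIII.7]{DS} states that, with an absolute constant $C$,
\begin{equation}\label{eq:Hopf}
\mu\{f^*\geq\lambda\}\leq\frac{C}{\lambda}\norm{f}_1,\qquad\text{where } f^*:=\sup_{t>0}\frac1t\int_0^te^{-\tau\Delta}\abs{f}\,d\tau .
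\end{equation}
Set
$$
Gf:=\br{\int_0^\infty\abs{\nabla e^{-t\Delta}f}^2dt}^{\frac12},\qquad
\mathfrak{g}f:=\br{\int_0^\infty\abs{t\Delta e^{-t\Delta}f}^2\frac{dt}{t}}^{\frac12}.
$$
Suppose that $e^{-t\Delta}1=1$. This holds on $\cM$ and on the model spaces below, since their Ricci curvature is bounded from below. Then Stein's maximal and Littlewood--Paley theorems \cite[pp.~73, 111]{St} give
\begin{equation}\label{eq:Stein}
\Big\Vert\sup_{t>0}\abs{e^{-t\Delta}f}\Big\Vert_p+\norm{\mathfrak{g}f}_p\lesssim\norm{f}_p,\qquad1<p<\infty.
\end{equation}

\subsection{The Model Spaces}

For $i\geq1$ let $X_i:=\R^{n_i}\times\cM_i$. Let $X_0$ be a closed connected manifold containing an isometric copy of $\{r\leq7\}$, such as the double of $\{r\leq8\}$ with its metric smoothed at the seam, and put $n_0:=0$. (The index $0$ is not counted in $n_{min}$.) A function supported in $\operatorname{supp}\phi_i$ can be regarded as a function on $X_i$. We denote by $\Delta_i$, $H^i_t$ and $G_i$ the Laplacian, the heat kernel and the square function $G$ of $X_i$.

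There are $c,C>0$ such that, for all $t>0$ and $x,y\in X_i$,
\begin{equation}\label{eq:Gauss}
\sqrt t\,\abs{\nabla_xH^i_t(x,y)}\lesssim\big(t^{-N/2}+t^{-n_i/2}\big)e^{-c\,d(x,y)^2/t}\lesssim H^i_{Ct}(x,y).
\end{equation}
These are the standard Gaussian bounds on a closed manifold \cite{CLY,LY}, multiplied by those for the Euclidean kernel; see also \cite[(11)--(13)]{HS}. On $X_0$, the spectral gap also gives $\abs{\nabla_xH_t^0}\lesssim e^{-ct}$ for $t\geq1$. Integrating in $t$, we find that if $n_i\geq3$ or $i=0$, then
\begin{equation}\label{eq:Kappa}
\int_0^\infty\abs{\nabla_xH^i_t(x,y)}dt\lesssim d(x,y)^{1-n_i}\qquad\text{for }d(x,y)\geq1.
\end{equation}
The next lemma is well known, and we recall the usual argument.

\begin{lem}\label{lem:Model}
For $2<p<\infty$ and $f\in C_c^\infty(X_i)$, we have $\norm{G_if}_p\lesssim\norm{f}_p$.
\end{lem}

\begin{proof}
Put $f_t:=t\Delta_ie^{-t\Delta_i}f$. By \eqref{eq:Gauss}, $\nabla e^{-t\Delta_i}f\to0$ as $t\to\infty$, so
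$$
\nabla e^{-2t\Delta_i}f=2\int_t^\infty\nabla e^{-\tau\Delta_i}f_\tau\,\frac{d\tau}{\tau}.
$$
Hardy's inequality, followed by \eqref{eq:Gauss} and Jensen's inequality, gives
$$
(G_if)^2\lesssim\int_0^\infty\abs{\nabla e^{-t\Delta_i}f_t}^2dt\lesssim\int_0^\infty e^{-Ct\Delta_i}(f_t^2)\,\frac{dt}{t}.
$$
Hence, for $h\geq0$, the symmetry of the semigroup and \eqref{eq:Stein} yield
\[
\int(G_if)^2h\lesssim\int(\mathfrak{g}f)^2\,\sup_{t>0}e^{-t\Delta_i}h\lesssim\norm{f}_p^2\norm{h}_{(p/2)'}.\qedhere
\]
\end{proof}

\section{Higher-Order Resolvents}\label{sec:Resolvent}

Write $R_t:=(I+t\Delta)^{-1}$. A change of variables gives
$$
(S_Mf)^2=\frac12\int_0^\infty\abs{\nabla R_t^Mf}^2dt,\qquad(sf)^2=\frac12\int_0^\infty\abs{t\Delta R_t^Mf}^2\frac{dt}{t}.
$$
Since $\cM$ has infinite volume, $\Delta$ is injective on $L^2$, and the spectral theorem shows that
\begin{equation}\label{eq:L2}
\norm{f}_2^2=(4M-2)\norm{S_Mf}_2^2 .
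\end{equation}

\begin{lem}\label{lem:Compare}
For $f\in L^2$, $M\in\N^*$ and $a>0$, we have almost everywhere
$$
S_Mf\leq2S_{M+1}f,\qquad S_Mf\leq C_MGf,\qquad\sup_{t>0}\abs{R_t^af}\leq C_af^*.
$$
\end{lem}

\begin{proof}
We have
\begin{equation}\label{eq:Average}
R_t^M=M\int_0^1\theta^{M-1}R_{\theta t}^{M+1}\,d\theta,\qquad
R_t^a=\frac1{\Gamma(a)}\int_0^\infty\theta^{a-1}e^{-\theta}e^{-\theta t\Delta}\,d\theta,
\end{equation}
the first because $\partial_\theta(\theta^MR_{\theta t}^M)=M\theta^{M-1}R_{\theta t}^{M+1}$. Replacing $t$ by $\theta t$ multiplies the norm of $L^2(dt)$ by $\theta^{-1/2}$, so Minkowski's inequality gives the first two estimates. For the third, $\theta^{a-1}e^{-\theta}$ has a decreasing integrable majorant, and such a majorant is a superposition of the functions $b^{-1}\one_{(0,b)}$ with finite total mass.
\end{proof}

\begin{rmk}\label{rmk:Density}
It suffices to prove strong and weak-type upper bounds for $f\in C_c^\infty$. Indeed, $R_t^M$ and $t\Delta R_t^M=R_t^{M-1}-R_t^M$ are uniformly bounded on $L^p$, $1\leq p<\infty$. By interior elliptic estimates, $f\mapsto(\nabla R_t^Mf,\Delta R_t^Mf)$ is then continuous from $L^p$ to $L^1_{loc}((0,\infty)\times\cM)$. If $f_j\to f$ in $L^p$, Fatou's lemma along a subsequence gives $Sf\leq\liminf Sf_j$ and $sf\leq\liminf sf_j$ almost everywhere.
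\end{rmk}

\section{The Square Function for $1\leq p\leq2$}\label{sec:Small}

\begin{prop}\label{prop:Weak}
The operators $S$, for $M\in\N^*$, and $s$, for real $M>1$, are of weak type $(1,1)$. Moreover, $S$ is bounded on $L^p$ for $1<p\leq2$.
\end{prop}

\begin{proof}
Since $S_1\leq2S_2$, we may assume that $M>1$. Fix $f\in C_c^\infty$ and $\lambda>0$, and put $u:=R_t^Mf$ and $v:=R_t^{M-1}f$. Then
$$
\partial_tv=-(M-1)\Delta u,\qquad t\Delta u=v-u.
$$
Let $T(\xi):=\max(-\lambda,\min(\xi,\lambda))$ and $\Phi(\xi):=\int_0^\xi T$, so that $0\leq\Phi(\xi)\leq\lambda\abs{\xi}$. As $T$ is Lipschitz and $T(0)=0$, the functional $v\mapsto\int\Phi(v)$ is $C^1$ on $L^2$ with gradient $T(v)$. For the same reason $T(u)\in W^{1,2}$, and $\nabla T(u)=\one_{\{\abs{u}<\lambda\}}\nabla u$. Writing $T(v)=T(u)+(T(v)-T(u))$, we obtain
\begin{equation}\label{eq:Identity}
\begin{split}
-\frac1{M-1}\frac{d}{dt}\int\Phi(v)&=\int T(v)\,\Delta u\\
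&=\int_{\{\abs{u}<\lambda\}}\abs{\nabla u}^2+\frac1t\int\big(T(v)-T(u)\big)(v-u).
\end{split}
\end{equation}
Both integrands in the last line are nonnegative, because $T$ is nondecreasing.

By Lemma \ref{lem:Compare}, there is $c=c(M)>0$ such that $\abs{u},\abs{v}<\lambda$ for all $t$ on the set $\Omega:=\{f^*<c\lambda\}$. On $\Omega$ the two integrands are therefore $\abs{\nabla u}^2$ and $(v-u)^2=\abs{t\Delta u}^2$. Since $v=f$ at $t=0$, integrating \eqref{eq:Identity} over $t>0$ gives
$$
2\int_\Omega\big((Sf)^2+(sf)^2\big)\leq\frac1{M-1}\int\Phi(f)\leq\frac{\lambda\norm{f}_1}{M-1}.
$$
By Chebyshev's inequality and \eqref{eq:Hopf},
$$
\mu\big\{(Sf)^2+(sf)^2>\lambda^2\big\}\leq\mu(\cM\setminus\Omega)+\frac{\norm{f}_1}{2(M-1)\lambda}\lesssim\frac{\norm{f}_1}{\lambda}.
$$
The $L^p$ bounds follow from \eqref{eq:L2} and Marcinkiewicz interpolation.
\end{proof}

\begin{rmk}
The ends played no role here. On any complete Riemannian manifold \eqref{eq:L2} holds with $\geq$ in place of $=$, so Proposition \ref{prop:Weak} is valid there, with constants depending only on $M$ and $p$.
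\end{rmk}

\section{The Square Function for $2<p<n_{min}$}\label{sec:Large}

This range is empty unless $n_{min}\geq3$, which we now assume. Fix $f\in C_c^\infty(\cM)$ and put $u_t:=e^{-t\Delta}f$. We first estimate $u_t$ on the compact set $A:=\{2\leq r\leq6\}$, which contains the support of every $\nabla\phi_i$.

\begin{lem}\label{lem:Energy}
For $2<p<n_{min}$,
$$
\int_0^\infty\int_A\big(u_t^2+\abs{\nabla u_t}^2\big)\,d\mu\,dt\lesssim\int f^2\rho\lesssim\norm{f}_p^2.
$$
\end{lem}

\begin{proof}
The weight $w:=1-(1-\rho)^3$ is $C^2$ on $\cM$, has bounded gradient and Laplacian, and satisfies $0<w\leq3\rho$. It is constant on $K$. On the ends $\rho$ is harmonic, so there
$$
\Delta w=6(1-\rho)\abs{\nabla\rho}^2>0.
$$
Thus $\Delta w\geq0$ everywhere, and both $w$ and $\Delta w$ are bounded below by a positive constant on $A$. Integration by parts gives
$$
-\frac{d}{dt}\int u_t^2w=2\int\nabla u_t\cdot\nabla(u_tw)=\int\big(2\abs{\nabla u_t}^2w+u_t^2\,\Delta w\big),
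$$
and integrating in $t$ proves the first inequality. The second is H\"older's inequality. Indeed, $\rho\in L^{p/(p-2)}$ exactly when $(n_i-2)\frac{p}{p-2}>n_i$ for all $i\geq1$, that is, when $p<n_{min}$.
\end{proof}

\begin{prop}\label{prop:Large}
For $2<p<n_{min}$, we have $\norm{Gf}_p\lesssim\norm{f}_p$.
\end{prop}

\begin{proof}
The sets $U_0:=\{r\leq4\}$ and $U_i:=E_i\cap\{r>4\}$, $1\leq i\leq l$, cover $\cM$. Fix $0\leq i\leq l$ and let $A_i:=\operatorname{supp}\nabla\phi_i\subset A$. Regarded as a function on $X_i$, the product $\phi_iu_t$ satisfies
$$
(\partial_t+\Delta_i)(\phi_iu_t)=F_t:=u_t\,\Delta\phi_i-2\nabla\phi_i\cdot\nabla u_t.
$$
The source $F_t$ is supported in $A_i$, and $\int_0^\infty\norm{F_t}_2^2\,dt\lesssim\norm{f}_p^2$ by Lemma \ref{lem:Energy}.

Now $\phi_i=1$ near $U_i$, and the distance in $X_i$ from $U_i$ to $A_i$ is at least $1$. We may therefore differentiate Duhamel's formula at $x\in U_i$, which gives
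$$
\nabla u_t(x)=\nabla e^{-t\Delta_i}(\phi_if)(x)+\int_{A_i}\int_0^t\nabla_xH^i_{t-\tau}(x,y)F_\tau(y)\,d\tau\,d\mu(y).
$$
Take norms in $L^2(dt)$, and apply Young's inequality $L^1*L^2\subset L^2$ to the convolution in time. Since $d(x,y)\simeq r(x)$ for $x\in U_i$ and $y\in A_i$, estimate \eqref{eq:Kappa} and the Cauchy--Schwarz inequality on $A_i$ yield
\begin{align*}
Gf(x)&\leq G_i(\phi_if)(x)+Cr(x)^{1-n_i}\int_{A_i}\br{\int_0^\infty F_t(y)^2\,dt}^{\frac12}d\mu(y)\\
&\leq G_i(\phi_if)(x)+C'r(x)^{1-n_i}\norm{f}_p .
\end{align*}
The first term is controlled in $L^p$ by Lemma \ref{lem:Model}. For the second, $r^{1-n_i}\in L^p(U_i)$, because $U_0$ is compact and $p(n_i-1)>n_i$ for $i\geq1$.
\end{proof}

Since $Sf\lesssim Gf$, Propositions \ref{prop:Weak} and \ref{prop:Large}, together with Remark \ref{rmk:Density}, prove Theorem \ref{thm:Main}(i).

\section{The Reverse Inequality}\label{sec:Reverse}

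Part (iii) follows by the standard duality argument, as in \cite{BS}. Let $n_{min}'<p<n_{min}$, so that $S$ is bounded on both $L^p$ and $L^{p'}$. For $f,h\in C_c^\infty$, polarising \eqref{eq:L2} gives
$$
\int fh=(2M-1)\int_{\cM}\int_0^\infty\nabla R_t^Mf\cdot\nabla R_t^Mh\,dt\,d\mu.
$$
Hence $\abs{\int fh}\lesssim\int Sf\,Sh\lesssim\norm{Sf}_p\norm{h}_{p'}$, and so $\norm{f}_p\lesssim\norm{Sf}_p$. Both sides are continuous on $L^p$, so the inequality holds for all $f\in L^p$.

\section{Unboundedness for $p\geq n_{min}$}\label{sec:Unbounded}

Assume that $l\geq2$, and number the ends so that $n:=n_1=n_{min}\geq3$. Put $B:=\{r\leq3\}$. The next lemma says that the presence of a second end forces the resolvent to have a large gradient on $B$.

\begin{lem}\label{lem:Test}
Let $f\geq0$ be bounded, with compact support in $E_1\cap\{r\geq3\}$. Then, uniformly in $f$ and in $0<k\leq1$,
$$
\int f\,r^{2-n}e^{-kr}\lesssim\int_B\abs{\nabla(\Delta+k^2)^{-1}f}.
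$$
\end{lem}

\begin{proof}
On $E_1$ we compute
$$
(\Delta+k^2)(r^{2-n}e^{-kr})=-(n-3)\,k\,r^{1-n}e^{-kr}\leq0.
$$
Hence $(\Delta+k^2)(\phi_1\rho e^{-kr})\leq C\one_B$ on $\cM$, with $C>0$ independent of $k$. Next,
$$
(\Delta+k^2)(\phi_2\rho)\geq b:=\Delta(\phi_2\rho).
$$
The smooth function $b$ is supported in $B$. Its integral is the flux of $-\nabla\rho$ through $E_2\cap\{r=3\}$, which is positive. Choose $c>0$ so that $a:=C\one_B-cb$ has integral zero, and note that $a$ does not depend on $k$. The test function
$$
\psi:=\phi_1\rho e^{-kr}-c\,\phi_2\rho
$$
then satisfies $(\Delta+k^2)\psi\leq a$.

The function $u:=(\Delta+k^2)^{-1}f$ is nonnegative and integrable, while $\psi$, $\nabla\psi$ and $\Delta\psi$ are bounded. Test the equation for $u$ against $\chi(r/j)\psi$, where $\chi\in C_c^\infty(\R)$ equals $1$ near $0$, and let $j\to\infty$. With $u_B$ the mean of $u$ over $B$, this gives
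$$
\int f\,r^{2-n}e^{-kr}=\int f\psi=\int u\,(\Delta+k^2)\psi\leq\int_Bua=\int_B(u-u_B)\,a.
$$
The Poincar\'e inequality on the connected smooth domain $B$ bounds the last integral by a multiple of $\int_B\abs{\nabla u}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}(ii)]
For $L>6$, let $f_L:=r^{-1}$ on $E_1\cap\{3\leq r\leq L\}$ and $f_L:=0$ elsewhere. Since $p\geq n$, we have $\norm{f_L}_p\lesssim(\log L)^{1/p}$. For $1/L\leq k\leq1/6$, Lemma \ref{lem:Test} gives
$$
\int_B\abs{k\nabla(\Delta+k^2)^{-1}f_L}\gtrsim k\int_3^Le^{-kr}\,dr\gtrsim1.
$$
The substitution $t=1/k$ shows that $(S_1f)^2=\int_0^\infty\abs{k\nabla(\Delta+k^2)^{-1}f}^2\frac{dk}{k}$. By Minkowski's inequality and Lemma \ref{lem:Compare},
$$
\br{\log\frac L6}^{\frac12}=\br{\int_{1/L}^{1/6}\frac{dk}{k}}^{\frac12}\lesssim\int_BS_1f_L\leq2^{M-1}\int_BS_Mf_L\lesssim\norm{S_Mf_L}_p.
$$
As $p>2$, the ratio $\norm{S_Mf_L}_p/\norm{f_L}_p$ tends to infinity with $L$.
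\end{proof}

\section{The Horizontal Square Function}\label{sec:Horizontal}

\begin{proof}[Proof of Theorem \ref{thm:Main2}]
The weak-type bound is part of Proposition \ref{prop:Weak}. As noted in \cite{BS}, the $L^p$ bounds follow from Stein's theorem. Indeed, by \eqref{eq:Average},
$$
t\Delta R_t^M=\frac1{\Gamma(M)}\int_0^\infty\theta^{M-2}e^{-\theta}\,\big(\theta t\Delta e^{-\theta t\Delta}\big)\,d\theta.
$$
Since $M>1$, Minkowski's inequality gives $sf\lesssim\mathfrak{g}f$, and \eqref{eq:Stein} gives $\norm{sf}_p\lesssim\norm{f}_p$ for $1<p<\infty$. Finally, the spectral theorem shows that $\norm{sf}_2=c_M\norm{f}_2$ with $c_M>0$. Polarising this identity as in Section \ref{sec:Reverse} gives the reverse inequality for all $1<p<\infty$.
\end{proof}

\end{document}
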